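\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\begin{document}

\title{A short proof of the linear time bound for the\\ next-to-shortest path problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In an undirected graph with positive edge lengths, a next-to-shortest $st$-path is a shortest one among the simple $st$-paths whose length exceeds the distance from $s$ to $t$. Wu proved that such a path can be found in linear time once the distances from $s$ and from $t$ are known. We give a short, self-contained proof in which series and parallel reductions replace dominators. The resulting algorithm is deterministic and needs only the distances from $s$. It runs in $O(|V|\log|V|+|E|)$ time on general graphs, and in linear time whenever single source shortest paths can be computed in linear time.
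\end{abstract}

\section{Introduction}

Consider an undirected graph $G=(V,E,w)$ with $n$ vertices, $m$ edges and positive edge lengths $w$, together with two distinct vertices $s$ and $t$. Paths never repeat a vertex, and $L$ denotes the distance from $s$ to $t$. The \emph{next-to-shortest path problem} asks for an $st$-path of minimum length among those longer than $L$, or for a report that there is none.

Lalgudi and Papaefthymiou \cite{lal97} proved the problem NP-hard for digraphs with nonnegative lengths. In the undirected positive setting, Krasikov and Noble \cite{kra04} solved it in $O(n^3m)$ time, Li, Sun and Chen \cite{li06} in $O(n^3)$ time, and Kao et al.\ \cite{kao11} in $O(n^2)$ time. Wu \cite{wu13} then showed that $O(m+n)$ time suffices when the distances from $s$ and from $t$ are given. This is the theorem we reprove. Later work allows edges of length zero \cite{zn12,wgw12} or treats digraphs with positive lengths \cite{cwz25,li26}. As far as we know, Wu's proof has not been simplified since; the linear time algorithm of \cite{wgw12} calls his algorithm as a subroutine.

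Like \cite{kao11,wu13}, we separate two kinds of paths. Write $D$ for the subgraph formed by the shortest $st$-paths, and $D^+$ for the same graph with these paths directed from $s$ to $t$. An $st$-path is \emph{outward} if it has an edge outside $D$. It is \emph{backward} if it stays in $D$ and traverses some arc of $D^+$ against its direction. These are exactly the $st$-paths longer than $L$, so it suffices to find an \emph{optimal}, that is, shortest, path of each kind. Our contributions are the following.

\begin{itemize}
\item For backward paths, we apply series and parallel reductions to $D^+$ as long as possible. The optimal length is then $L+2\beta$, where $\beta$ is the least length of an arc whose tail has out-degree at least two and whose head has in-degree at least two. This replaces the two dominator computations \cite{als99}, the use of Menger's theorem, and the pruned search with its case analysis in \cite{wu13}.
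\item For outward paths, we minimize over the same edges as \cite{wu13} but change the objective function. The walk defined by a minimizer is then always simple, so no rerouting is needed.
\item Neither part uses the distances from $t$. Neither uses the lemma of \cite{kao11} on the number of outward and backward subpaths of an optimal path, on which \cite{wu13} is based.
\end{itemize}

Several ingredients are borrowed. The idea of deducing disjointness from the minimality of a candidate is already in \cite{wu13}. It is classical that the Wheatstone bridge is the obstruction to reducing a two-terminal network to one edge by series and parallel reductions; see Duffin \cite{duf65} and, for acyclic digraphs, Valdes, Tarjan and Lawler \cite{vtl82}. Our Lemma~\ref{key} may be viewed as a weighted form of this fact. The linear time procedure for performing the reductions is essentially that of \cite{vtl82}, and we include its proof.

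Section 2 fixes the notation. Sections 3 and 4 treat backward and outward paths respectively, and Section 5 contains some remarks.

\section{Preliminaries}

As in \cite{wu13}, $G$ is simple and connected, and arithmetic on lengths takes constant time. We write $w(P)$ for the length of a path $P$, $P[u,v]$ for its subpath from $u$ to $v$, and $\circ$ for concatenation. The distance $d_s(v)$ from $s$ to each vertex $v$ is assumed to be given, so $L=d_s(t)$. By the triangle inequality,
\begin{equation}\label{tri}
w(P)\ge |d_s(u)-d_s(v)|\quad\mbox{for every $uv$-path $P$ of $G$.}
\end{equation}

A step from $u$ to a neighbor $v$ is \emph{tight} if $d_s(v)=d_s(u)+w(u,v)$. The shortest paths starting at $s$ are exactly the walks from $s$ made of tight steps. Choosing one tight step into each vertex other than $s$ gives a shortest path tree $T$, whose path from $u$ to $v$ we denote by $T[u,v]$. The arcs of $D^+$ are the tight steps $(u,v)$ such that $t$ can be reached from $v$ by tight steps, and one search backward from $t$ finds them. Thus $T$, $D$ and $D^+$ can be built from $d_s$ in linear time.

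A \emph{network} is a digraph $H$, possibly with parallel arcs, such that $\{s,t\}\subseteq V(H)\subseteq V$ and
\begin{itemize}
\item[(N1)] each arc $(u,v)$ has length $d_s(v)-d_s(u)$, and this length is positive;
\item[(N2)] each vertex lies on a directed $st$-path.
\end{itemize}
For example, $D^+$ is a network. In a network every directed walk is a path, all directed $uv$-paths have the same length, and no arc enters $s$ or leaves $t$.

Unless it is called directed, a path of $H$ may traverse arcs in either direction. A \emph{backward path} of $H$ is an $st$-path that traverses at least one arc backward. The changes of $d_s$ along an $st$-path $P$ of $H$ add up to $L$, so
\begin{equation}\label{len}
w(P)=L+2\cdot(\mbox{total length of the arcs that $P$ traverses backward}).
\end{equation}
In particular, the backward paths of $H$ are its $st$-paths of length greater than $L$.

\section{Optimal backward path}

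\subsection{The reductions and the objective function}

We use two operations on networks.
\begin{itemize}
\item \emph{Parallel reduction.} If two arcs have the same tail and the same head, delete one of them.
\item \emph{Series reduction.} If $v$ has exactly one entering arc $(u,v)$ and exactly one leaving arc $(v,z)$, replace $v$ and these arcs by a new arc $(u,z)$ whose length is the sum of theirs.
\end{itemize}

\begin{lemma}\label{red}
A reduction turns a network into a network with the same set of $st$-path lengths.
\end{lemma}
\begin{proof}
Parallel arcs have equal length and a path uses at most one of them, so either can stand for the other. In a series reduction we have $v\notin\{s,t\}$. Hence an $st$-path either avoids $v$ or uses its two arcs consecutively, and this pair of arcs is interchangeable with the new arc. These substitutions preserve lengths, and they keep paths simple and directed paths directed. The last fact gives (N2), and (N1) is immediate.
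\end{proof}

A network is \emph{reduced} if neither operation applies. Call a vertex a \emph{fork} if its out-degree is at least two, and a \emph{join} if its in-degree is at least two. A reduced network has no parallel arcs, and each of its vertices other than $s$ and $t$ is a fork or a join, or both. A \emph{rung} is an arc from a fork to a join.

\begin{lemma}\label{rung}
In a reduced network, every directed path with at least one arc that starts at a fork and ends at a join contains a rung.
\end{lemma}
\begin{proof}
Take the first join after the starting vertex. Its predecessor is either the starting vertex or an internal vertex that is not a join. In both cases the predecessor is a fork.
\end{proof}

\begin{lemma}\label{key}
Let $H$ be a reduced network. If $H$ has no rung, it has no backward path. Otherwise let $e=(y,x)$ be a shortest rung. Let $P_1$ be any directed $sx$-path whose last arc is not $e$, and $P_2$ any directed $yt$-path whose first arc is not $e$. Then $P_1\circ e^{-1}\circ P_2$ is an optimal backward path of $H$, where $e^{-1}$ denotes $e$ traversed from $x$ to $y$.
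\end{lemma}
\begin{proof}
Take any backward path $P$ and a maximal run of arcs that it traverses backward, say from $x'$ to $y'$. An arc of the run enters $x'$, so $x'\ne s$. By maximality, $P$ arrives at $x'$ forward, along a second entering arc. Thus $x'$ is a join, and symmetrically $y'$ is a fork. By Lemma~\ref{rung} the run contains a rung. This proves the first claim, and by (\ref{len}) it gives $w(P)\ge L+2w(e)$.

The paths $P_1$ and $P_2$ exist by (N2), since $x$ is a join and $y$ is a fork. Neither contains $e$, which could only be the last arc of $P_1$ or the first arc of $P_2$. Suppose they share a vertex $v$. Then $Q=P_2[y,v]\circ P_1[v,x]$ is a directed $yx$-path that avoids $e$, and $w(Q)=w(e)$. Since $H$ has no parallel arcs, $Q$ has at least two arcs, so each of them is shorter than $e$. By Lemma~\ref{rung} one of them is a rung, contrary to the choice of $e$. Hence $P_1$ and $P_2$ are disjoint, and $P_1\circ e^{-1}\circ P_2$ is a backward path of length $L+2w(e)$.
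\end{proof}

\subsection{An efficient algorithm}

It remains to reduce $D^+$ in linear time. For each vertex $v$ we keep doubly linked lists $\mathit{in}(v)$ and $\mathit{out}(v)$ of the entering and leaving arcs. Each arc points to its two list entries, so a reduction takes constant time. An arc created by a series reduction also records the two arcs it replaces.

\begin{tabbing}
\hspace*{2em}\=\hspace*{1.5em}\=\hspace*{1.5em}\=\kill
{\bf Algorithm} Backward\\
{\bf Input:} The network $D^+$.\\
{\bf Output:} An optimal backward path, if one exists.\\
{\bf 1:}\>$H\leftarrow D^+$; push all vertices of $H$ on a stack $S$;\\
{\bf 2:}\>while $S$ is not empty do\\
{\bf 3:}\>\>pop $v$; if $v\in\{s,t\}$ or $v$ is no longer in $H$, go to Step 2;\\
{\bf 4:}\>\>while $\mathit{in}(v)$ or $\mathit{out}(v)$ begins with two parallel arcs, delete one of the two;\\
{\bf 5:}\>\>if $\mathit{in}(v)$ is a single arc $(u,v)$ and $\mathit{out}(v)$ is a single arc $(v,z)$ then\\
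{\bf 6:}\>\>\>apply the series reduction at $v$; push $u$ and $z$;\\
{\bf 7:}\>delete all but one arc from each remaining class of parallel arcs;\\
{\bf 8:}\>if $H$ has no rung, report that there is no backward path and stop;\\
{\bf 9:}\>build the path of Lemma~\ref{key}, expand it to a path of $D^+$, and output it.
\end{tabbing}

\subsection{Correctness and time complexity}

\subsubsection*{Correctness.}
By Lemmas~\ref{red} and \ref{key}, we only have to check that $H$ is reduced after Step 7. Say that a vertex \emph{branches} if it has two distinct in-neighbors or two distinct out-neighbors. We claim that, whenever Step 2 is reached, every vertex of $H$ other than $s$ and $t$ is on $S$ or branches.

This holds initially. A parallel reduction changes no set of neighbors, and a series reduction changes only those of $u$ and $z$, which are then pushed. If the popped vertex $v$ fails the test of Step 5, one of its two nonempty lists has at least two arcs. After Step 4 the first two of these are not parallel, so $v$ branches. This proves the claim. When the loop ends, all vertices other than $s$ and $t$ therefore branch. Step 7 preserves this property and leaves no parallel arcs, so $H$ is reduced.

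\subsubsection*{Time complexity.}
Each reduction lowers the number of arcs by one, so there are at most $m$ reductions. Each series reduction removes a vertex, so there are at most $3n$ pushes. Steps 1--6 spend constant time per push and per reduction. For Step 7, scan each list $\mathit{out}(u)$ in turn, marking the heads with $u$ and deleting any arc whose head already has the mark $u$. A shortest rung is found by counting degrees and scanning the arcs.

To build $P_1$, start with an arc other than $e$ entering $x$, and follow arbitrary entering arcs back to $s$. The path $P_2$ is built symmetrically. Finally, repeatedly replace each created arc of the path by its two recorded arcs. Each replacement restores a different vertex, so there are at most $n$ of them. We have proved the following.

\begin{theorem}\label{back}
Given $d_s$, one can find an optimal backward path, or determine that there is none, in $O(m+n)$ time.
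\end{theorem}

\section{Optimal outward path}

For $v\in V$, let $r(v)$ be the last vertex of $T[s,v]$ that lies in $D$. Then $r(v)=v$ exactly when $v\in V(D)$. The path $T[r(v),v]$ meets $D$ only in $r(v)$, and $r$ is constant on it. Following \cite{wu13}, we consider the edges outside $D$ that join different classes of $r$:
\[
\widetilde{E}=\{(x,y)\mid xy\in E-E(D)\mbox{ and } r(x)\ne r(y)\}.
\]
Each such edge appears in $\widetilde E$ in both orders. For $(x,y)\in\widetilde{E}$ define
\[
f(x,y)=L+d_s(x)+w(x,y)+d_s(y)-2d_s(r(y)).
\]

\begin{lemma}\label{lower}
For every outward path $P$ there is a pair $(x,y)\in\widetilde{E}$ with $f(x,y)\le w(P)$.
\end{lemma}
\begin{proof}
Let $b$ be the vertex at which the last edge of $P$ outside $D$ ends. Either $b=t$ or the next edge of $P$ is in $D$, so $b\in V(D)$. Hence $r(b)=b$, while $r(s)=s\ne b$. Let $x$ be the last vertex of $P[s,b]$ with $r(x)\ne b$, and let $y$ be its successor, so that $r(y)=b$. If $y=b$, the edge $xy$ is outside $D$ by the choice of $b$. If $y\ne b$, it is outside $D$ because $y\notin V(D)$. Thus $(x,y)\in\widetilde{E}$. Applying (\ref{tri}) to $P[s,x]$, $P[y,b]$ and $P[b,t]$ gives
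\[
w(P)\ge d_s(x)+w(x,y)+\bigl(d_s(y)-d_s(b)\bigr)+\bigl(L-d_s(b)\bigr)=f(x,y).\qedhere
\]
\end{proof}

\begin{lemma}\label{upper}
Let $(x,y)$ minimize $f$ over $\widetilde{E}$, and put $a=r(x)$ and $b=r(y)$. Let $P_1$ be any directed $sa$-path and $P_2$ any directed $bt$-path of $D^+$. Then
\[
P=P_1\circ T[a,x]\circ(x,y)\circ T[y,b]\circ P_2
\]
is an optimal outward path.
\end{lemma}
\begin{proof}
The inequality $f(x,y)\le f(y,x)$ says that $d_s(a)\le d_s(b)$. Since $d_s$ increases strictly along $P_1$ and $P_2$, and $a\ne b$, these two paths are disjoint. The paths $T[a,x]$ and $T[y,b]$ are disjoint because $r$ equals $a$ on the first and $b$ on the second. They meet $D$, which contains $P_1$ and $P_2$, only in $a$ and $b$ respectively. Therefore $P$ is simple. It contains the edge $xy\notin E(D)$ and has length $f(x,y)$, so it is an optimal outward path by Lemma~\ref{lower}.
\end{proof}

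\begin{theorem}\label{out}
Given $d_s$, one can find an optimal outward path, or determine that there is none, in $O(m+n)$ time.
\end{theorem}
\begin{proof}
One traversal of $T$ from the root computes $r$. One scan of the edges then finds $\widetilde{E}$ and a minimizer of $f$. If $\widetilde{E}$ is empty, there is no outward path by Lemma~\ref{lower}. Otherwise output the path of Lemma~\ref{upper}.
\end{proof}

Taking the shorter of the paths given by Theorems~\ref{back} and \ref{out} proves Wu's theorem, without its assumption that the distances from $t$ are known.

\begin{corollary}
In an undirected graph with positive edge lengths, given the distances from $s$ to all vertices, one can find a next-to-shortest $st$-path, or determine that there is none, in $O(m+n)$ time.
\end{corollary}

The whole problem thus costs one single source shortest paths computation plus $O(m+n)$ time. The total is $O(m+n\log n)$ in general \cite{ft87}. It is linear for unweighted graphs by breadth-first search, for planar graphs by \cite{hen97}, and for positive integer lengths on a word RAM by \cite{tho99}.

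\section{Concluding remarks}

Both subproblems come down to minimizing an explicit function of one edge, and in both the minimality makes the associated walk simple. Minimality is needed in Lemma~\ref{key}. In the Wheatstone bridge with arcs $(s,y)$, $(s,x)$, $(y,x)$, $(y,t)$ and $(x,t)$, the arcs $(s,x)$ and $(y,t)$ are rungs, but only the shortest rung $(y,x)$ can be traversed backward by an $st$-path.

Our proofs rely on the strict increase of $d_s$ along arcs, so they do not cover edges of length zero. It would be interesting to know whether similar reductions can shorten the treatment of that case in \cite{wgw12}.

\end{document}
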